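\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,array,cite}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{Proposition}{\bf Proposition}
\newtheorem{Def}{\bf Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Demand Private Coded Caching: A Rank Criterion and the Three-User Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study coded caching with $N$ files and $K$ users, none of whom may learn anything about the demands of the others. We show that, for linear codes, this constraint reduces to a condition on three ranks: any non-private linear code whose ranks do not vary with the demands can be made perfectly private at no cost in memory or rate. The criterion gives new schemes for all $N$ and $K$, and we prove matching converse bounds in several regimes. For all $N,K\ge3$, we determine the last two segments of the optimal memory-rate tradeoff, which cover about a fraction $2/K$ of the memory range for large $N$. For $N\ge K(K+1)/2$, we determine the tradeoff for cache sizes $M\le N/(2K-1)$. For three users and $N\ge6$, we give an achievable curve with five segments. Four of them are optimal among all codes, and the fifth is within $1/(9N)$ of optimal. The whole curve is optimal under linear placement and arbitrary delivery when $N\ge23$.
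\end{abstract}

\section{Introduction}
In the coded caching problem of Maddah-Ali and Niesen \cite{MN}, a server with $N$ files is connected to $K$ users by a shared link. Each user first fills a cache of $M$ files and later requests one file. The server answers all requests with a single broadcast of rate $R$. The best tradeoff between $M$ and $R$ is known under uncoded placement \cite{YMA1}. In general it is known within a factor of about two, and exactly in some regimes \cite{YMA2,Tian}.

These schemes reveal the demands to the users. Demand private coded caching forbids this \cite{WC,GRK}. Private schemes have been built from virtual users \cite{WC,GRK,LLKL}, MDS codes with hidden labels \cite{WC,LLKL}, privacy keys \cite{YT}, and private information retrieval \cite{Gholami}. Small subpacketization is studied in \cite{AST}.

Table~\ref{tab:known} lists the known exact results. The whole tradeoff was found for two users by Gurjarpadhye \emph{et al.} \cite{GRK}, and for $(N,K)=(2,3)$ by Lu \emph{et al.} \cite{LLKL}, whose work is our starting point. Recent extensions to multiple demands \cite{LLKL2} and to heterogeneous systems \cite{ER} also give complete answers only for two users. The three-user result of \cite{FLK} concerns the secrecy of files rather than of demands. For $N,K\ge3$, exact results have been confined to the two ends of the memory range.

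One obstacle is that privacy is an equality of probability distributions. Existing schemes enforce it by making the broadcast look the same, symbol by symbol, under all demands. We show that for linear codes it is enough to equalize three numbers. This gives enough freedom to meet new converse bounds.

\begin{table}[h]
\centering\small
\caption{Exact Results for Demand Private Coded Caching}\label{tab:known}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Reference & Parameters & Cache size\\ \hline
\cite{GRK} & $N\ge K=2$ & all $M$\\ \hline
\cite{WC} & all $N,K$ & $M\ge N\min\{\frac{2K-1}{2K},\frac{2^{K-1}}{2^{K-1}+1}\}$\\ \hline
\cite{NR} & $N\le K$ & $M\le\frac1{K(N-1)+1}$\\ \hline
\cite{LLKL} & $N\le K$ & $M\le\frac1{K+1}$, and $M\le\frac{N}{(K+1)(N-1)}$ if $K\le2N-2$\\ \hline
\cite{LLKL} & $N=2$ & $[0,\frac2K]\cup[\frac{2(K-1)}{K+1},2]$, and all $M$ if $K=3$\\ \hline
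Theorem~\ref{th:gen} & $N,K\ge3$ & $M\ge M_{K-2}$, where $M_{K-2}\approx N(1-\frac2K)$ for large $N$\\ \hline
Theorem~\ref{th:gen} & $N\ge\frac{K(K+1)}2$ & $M\le\frac N{2K-1}$\\ \hline
Theorem~\ref{th:three} & $K=3$, $N\ge6$ & $[0,\frac{2N}9]\cup[\frac{N(N+1)}{3N+1},N]$\\ \hline
Theorem~\ref{th:three} & $K=3$, $N\ge23$, linear placement & all $M$\\ \hline
\end{tabular}
\end{table}

\subsection{Main Contributions}
$\bullet$ We give a rank criterion under which a non-private linear code can be made private at no cost (Theorem~\ref{th:rank}). Privacy forces the corresponding entropy equalities on every scheme.

$\bullet$ We construct a scheme for all $N$ and $K$ in which cached subfiles also serve as keys (Theorem~\ref{th:scheme}). For large $N$, it reaches the non-private rate $\frac{K-t}{t+1}$ with $t+1$ times less extra memory than the privacy key scheme of \cite{YT}.

$\bullet$ For an arbitrary number of users, we find the optimal tradeoff on a range of large caches and, for large libraries, on a range of small caches (Theorem~\ref{th:gen}).

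$\bullet$ For three users and $N\ge6$, we find the optimal tradeoff outside one interval, and within $1/(9N)$ inside it. Under linear placement we find the whole tradeoff for $N\ge23$ (Theorem~\ref{th:three}).

We do not close that interval for unrestricted placement, and the tradeoff for general $N$ and $K$ remains open.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} contains the schemes, Section~\ref{sec:con} the converse bounds, and Section~\ref{sec:end} the conclusions. The converse for linear placement is proved in the Appendix.

\subsection{Notations}
We write $[a]=\{1,\dots,a\}$, $[a:b]=\{a,\dots,b\}$ and $Z_{\mathcal I}=(Z_i)_{i\in\mathcal I}$. Throughout, $n=N-1$ and $\mu=M/N$. A list of linear forms is identified with the subspace that it spans.

\section{System Model}\label{sec:model}
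We use the model of \cite{GRK,LLKL}. The files $W=(W_1,\dots,W_N)$ are independent and uniform on $\{0,1\}^F$. The server holds a secret random variable $P$. The demand vector $\boldsymbol D=(D_1,\dots,D_K)$ is uniform on $[N]^K$, and $W$, $P$ and $\boldsymbol D$ are independent.

\subsubsection{Placement Phase}
User $k$ stores $Z_k$, a function of $(W,P)$ with at most $MF$ bits.

\subsubsection{Delivery Phase}
When $\boldsymbol D=\boldsymbol d$, the server broadcasts $X_{\boldsymbol d}$, a function of $(W,P)$ with at most $RF$ bits. For every $k\in[K]$, we require
\begin{align}
\text{\emph{Correctness:}}&\quad H(W_{D_k}\mid X_{\boldsymbol D},Z_k,D_k)=0,\label{eq:correct}\\
\text{\emph{Privacy:}}&\quad I(D_{[K]\setminus\{k\}};X_{\boldsymbol D},Z_k,D_k)=0.\label{eq:private}
\end{align}
As usual, overheads of $o(F)$ bits are ignored. That is, $(M,R)$ is achievable if it is a limit of the pairs of such schemes. The least achievable rate at cache size $M$ is $R^{*p}_{N,K}(M)$. It is convex in $M$ by memory sharing.

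One part of Theorem~\ref{th:three} concerns the following classes of schemes. Neither class restricts the delivery phase.
\begin{Def}\label{def:classes}
The placement is \emph{linear} if, for each value of $P$, every $Z_k$ is an affine function of the files over a fixed finite field. It is \emph{file-wise} if, for each value of $P$, every $Z_k$ is in one-to-one correspondence with a tuple $(Z_{k,b})_{b\in[N]}$, where $Z_{k,b}$ is an arbitrary function of $W_b$.
\end{Def}

\begin{remark}
Constraint \eqref{eq:private} protects against a single user who does not know the library. We make no achievability claim under the stronger constraint of \cite{YT}, where users may collude and may know all files.
\end{remark}

\section{Main Results}\label{sec:main}

\subsection{A Rank Criterion for Privacy}
Let each file consist of $f$ symbols of a finite field $\mathbb F$ of characteristic two. A \emph{linear code} consists of subspaces $Z_k$ of linear forms in the file symbols, and subspaces $X_{\boldsymbol d}$ of linear forms in the file symbols and in extra random symbols. It must satisfy $W_{d_k}\subseteq X_{\boldsymbol d}+Z_k$ for all $\boldsymbol d$ and $k$. It need not be private.

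\begin{Def}
A linear code is \emph{balanced} if the numbers
\[
\rho=\dim X_{\boldsymbol d},\qquad \iota=\dim(X_{\boldsymbol d}\cap Z_k),\qquad \beta=\dim(X_{\boldsymbol d}\cap W_{d_k})
\]
are the same for all $\boldsymbol d$ and $k$.
\end{Def}

\begin{Theo}\label{th:rank}
If a balanced linear code exists, then $(M,R)=\big(\max_k\dim Z_k/f,\ (\rho-\iota)/f\big)$ is achievable with demand privacy.
\end{Theo}

\emph{Sketch of Proof:} The server applies secret random changes of basis to each file, to each cache and to the broadcast. It then sends each user its decoding matrix in encrypted form. This matrix is uniform on an orbit that depends only on the ranks. See Section~\ref{sec:rank}.

\begin{remark}[Relations to known results]
In any private scheme, $H(X_{\boldsymbol d})$, $H(X_{\boldsymbol d}|Z_k)$ and $H(X_{\boldsymbol d}|W_{d_k})$ do not depend on the demands of the other users; see the proof of Lemma~\ref{lem:priv}. For a linear code these are $\rho$, $\rho-\iota$ and $\rho-\beta$ symbols. Theorem~\ref{th:rank} shows that, for symmetric linear codes, nothing more is needed. The idea of hiding labels comes from particular schemes, which use secret permutations \cite{WC,GRK,LLKL} or random Cauchy precoding \cite{LLKL2}. Rank constraints for $N=K=2$ appear in \cite{AST}.
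\end{remark}

\subsection{A Scheme for General $N$ and $K$}
\begin{Theo}\label{th:scheme}
Let $N\ge2$ and $f_t=\sum_{i=t}^K\binom Ki n^{K-i}$, with $f_{K+1}=0$. For every $t\in[0:K]$, the pair
\begin{equation}\label{eq:MtRt}
(M_t,R_t)=\bigg(\frac N{Kf_t}\sum_{i=t}^K i\binom Ki n^{K-i},\ \frac{nf_{t+1}}{f_t}\bigg)
\end{equation}
is achievable with demand privacy.
\end{Theo}

The proof is in Section~\ref{sec:scheme}. The following example shows the idea.

\subsubsection*{Example 1}
Let $N=K=3$ and $t=2$. File $b$ has subfiles $W_{b,12},W_{b,13},W_{b,23}$ of two symbols each, and $W_{b,123}$ of one symbol. User $k$ caches the subfiles whose label contains $k$. The server sends
\[
W_{d_1,23}+W_{d_2,13}+W_{d_3,12}+\big(W_{1,123}-W_{3,123},\ W_{2,123}-W_{3,123}\big).
\]
Without the last term, the signal would lie in the requested file exactly when all demands coincide. With it, $\rho=2$ and $\iota=\beta=0$ for all demands. Hence $(15/7,2/7)$ is achievable. \hfill$\square$

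\subsection{Numerical Evaluations}
Let $r_t=\frac{K-t}{t+1}$, the rate of the non-private scheme \cite{MN} at $M=Nt/K$. The ratio of term $i+1$ to term $i$ in $f_t$ is $r_i/n\le r_t/n$. Hence, when $r_t<n$,
\[
R_t\le r_t,\qquad M_t\le\frac{Nt}K+\frac{Nr_t}{K(n-r_t)}.
\]
As $N\to\infty$, this bound on the extra memory tends to $\frac{1-t/K}{t+1}$ files. The privacy key scheme \cite{YT} needs $1-t/K$ extra files. Table~\ref{tab:num} gives the rates for $(N,K)=(10,5)$. At these points the new scheme is within $1\%$ of the non-private one.

\begin{table}[h]
\centering\small
\caption{Rates for $(N,K)=(10,5)$}\label{tab:num}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & Virtual users \cite{GRK} & Privacy keys \cite{YT} & Theorem~\ref{th:scheme} & Non-private \cite{MN}\\ \hline
$2.442$ & $2.761$ & $2.597$ & $1.790$ & $1.779$\\
$4.222$ & $1.302$ & $1.210$ & $0.946$ & $0.945$\\
$6.110$ & $0.615$ & $0.581$ & $0.484$ & $0.484$\\ \hline
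\end{tabular}
\end{table}

\subsection{Converse and Optimal Results for General $N$ and $K$}
We use two known bounds for non-private caching:
\begin{align}
R&\ge1-\mu&&\text{\cite[Theorem 2]{MN}},\label{eq:cut}\\
R&\ge K-\tfrac{K(K+1)}2\mu\quad\text{if }N\ge\tfrac{K(K+1)}2&&\text{\cite[Theorem 2]{YMA2}}.\label{eq:yma}
\end{align}
They apply here because fixing $P$ turns a private scheme into a non-private one. The next bound is new, and is proved in Section~\ref{sec:large}.

\begin{Proposition}\label{pr:large}
For $N,K\ge3$, every achievable pair satisfies
\begin{equation}\label{eq:large}
R\ge\ell(\mu):=\frac{\big(\binom{K+1}2n+K\big)(1-\mu)-n}{\binom K2n+K-1}.
\end{equation}
\end{Proposition}

\begin{Theo}\label{th:gen}
\begin{enumerate}
\item If $N,K\ge3$ and $M\ge M_{K-2}$, then $R^{*p}_{N,K}(M)=\max\{1-\mu,\ \ell(\mu)\}$.
\item If $K\ge2$, $N\ge\frac{K(K+1)}2$ and $M\le\frac N{2K-1}$, then $R^{*p}_{N,K}(M)=K-\frac{K(K+1)}2\mu$.
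\end{enumerate}
\end{Theo}
\begin{IEEEproof}
For $t=K$, $K-1$ and $K-2$, the pair $(1-M_t/N,R_t)$ equals
\[
(0,0),\qquad\Big(\frac n{Kn+1},\frac n{Kn+1}\Big),\qquad\Big(\frac{(K-1)n^2+n}{f_{K-2}},\frac{Kn^2+n}{f_{K-2}}\Big),
\]
where $f_{K-2}=\binom K2n^2+Kn+1$. The first two pairs meet \eqref{eq:cut} with equality, and the last two meet \eqref{eq:large}. Memory sharing gives part 1. Section~\ref{sec:small} achieves $(0,K)$ and $\big(\frac N{2K-1},\frac{3K(K-1)}{2(2K-1)}\big)$. Both meet \eqref{eq:yma}, which gives part 2.
\end{IEEEproof}

\begin{remark}[Relations to known optimality results]
Part 1 contains the range of \cite[Theorem 6]{WC}, and is about four times as long for large $N$ and $K$. It also shows that, for $N,K\ge3$, the rate $1-\mu$ is achievable if and only if $1-\mu\le\frac{N-1}{K(N-1)+1}$. The case $N=2$ is treated in \cite{LLKL}. Part 2 concerns $N>K$, which the small-cache results of \cite{NR,LLKL} do not cover. For $K=2$ it gives the first segment found in \cite{GRK}.
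\end{remark}

\subsection{Converse and Optimal Results for the Case $K=3$}
Define
\begin{gather*}
\ell_1=3-6\mu,\qquad \ell_2=\frac{9N+13-(18N+6)\mu}{3N+7},\qquad
\ell_3=\frac{3N^2+3N-2-(2N-1)(3N+1)\mu}{N^2+2N-1},\\
\ell_4=\frac{5N-2-(6N-3)\mu}{3N-1},\qquad \ell_5=1-\mu,\qquad \overline R(M)=\max_{i\in[5]}\ell_i.
\end{gather*}
For $K=3$, the bounds \eqref{eq:yma}, \eqref{eq:large} and \eqref{eq:cut} are $\ell_1$, $\ell_4$ and $\ell_5$. The remaining two are proved in Section~\ref{sec:l3} and in the Appendix.

\begin{Proposition}\label{pr:l3}
For $K=3$ and $N\ge5$, every achievable pair satisfies $R\ge\ell_3$.
\end{Proposition}
\begin{Proposition}\label{pr:l2}
For $K=3$, a private scheme satisfies $R\ge\ell_2$ if its placement is linear and $N\ge23$, or if its placement is file-wise and $N\ge7$.
\end{Proposition}

\begin{Theo}\label{th:three}
Let $K=3$ and $N\ge6$.
\begin{enumerate}
\item For $M\in\big[0,\frac{2N}9\big]\cup\big[\frac{N(N+1)}{3N+1},N\big]$, we have $R^{*p}_{N,3}(M)=\overline R(M)$.
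\item For all other $M\in[0,N]$, we have $\overline R(M)-\frac1{9N}<R^{*p}_{N,3}(M)\le\overline R(M)$.
\item For every $M\in[0,N]$, $\overline R(M)$ is the optimal rate under linear placement if $N\ge23$, and under file-wise placement if $N\ge7$.
\end{enumerate}
\end{Theo}
\begin{IEEEproof}
Let $S=3N^2-3N+1$ and consider the six points
\begin{gather*}
(0,3),\qquad\Big(\frac{2N}9,\frac53\Big),\qquad\Big(\frac{N(N+1)}{3N+1},1\Big),\qquad\Big(\frac{N^3}S,\frac{(N-1)(3N-2)}S\Big),\\
\Big(\frac{N(2N-1)}{3N-2},\frac{N-1}{3N-2}\Big),\qquad(N,0).
\end{gather*}
The first is achieved in Section~\ref{sec:small}, and the next two in Section~\ref{sec:three}. The last three are \eqref{eq:MtRt} for $t=1,2,3$. All these schemes have a placement that is both linear and file-wise.

The line $\ell_i$ passes through points $i$ and $i+1$, and the slopes increase with $i$. Thus $\overline R$ is the polygon through the six points, and it is achievable. Part 1 follows because $\ell_1,\ell_3,\ell_4,\ell_5$ are lower bounds for all schemes. Part 3 then follows from Proposition~\ref{pr:l2}.

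On the interval of part 2, $\overline R=\ell_2$. The difference $\ell_2-\ell_3$ is affine. It vanishes at the right endpoint and equals $\frac{N+1}{9(N^2+2N-1)}<\frac1{9N}$ at the left endpoint. This proves part 2.
\end{IEEEproof}

\begin{remark}[The price of privacy]
Without privacy, three users can be served at rates $1$ and $\frac13$ when $\mu=\frac13$ and $\mu=\frac23$, respectively \cite{MN}. With privacy, the optimal rate at $\mu=\frac13$ lies between $\ell_3$ and $\ell_2$, so it is $1+\frac4{3N}+O(N^{-2})$. At $\mu=\frac23$ it is exactly $\frac N{3N-1}$. For $\mu\le\frac29$, privacy costs nothing.
\end{remark}

\section{Proof of Achievable Schemes}\label{sec:ach}
We may always pass to an extension field, which changes no dimension. Over a large enough field, a generic subspace of a given dimension meets each of finitely many fixed subspaces in the least possible dimension.

\subsection{Proof of Theorem \ref{th:rank}}\label{sec:rank}
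Replace $X_{\boldsymbol d}$ by a generic subspace of it of dimension $\rho-\iota$. This subspace is a complement of every $X_{\boldsymbol d}\cap Z_k$ in $X_{\boldsymbol d}$, so all users can still decode. It meets every $W_{d_k}$ in dimension $\max\{\beta-\iota,0\}$. We may therefore assume that $\iota=0$.

Fix bases of all the subspaces, and let $m_k=\dim Z_k$. Let $x$ and $z_k$ be the vectors of broadcast and cached symbols. If $d_k=a$, then
\[
W_a=Ax+Bz_k
\]
for unique matrices $A\in\mathbb F^{f\times\rho}$ and $B\in\mathbb F^{f\times m_k}$, which depend on $(\boldsymbol d,k)$. Since $X_{\boldsymbol d}\cap Z_k=0$, a form $\lambda^{\mathsf T}W_a$ lies in $Z_k$ exactly when $\lambda^{\mathsf T}A=0$. It lies in $X_{\boldsymbol d}$ exactly when $\lambda^{\mathsf T}B=0$. Hence
\begin{equation}\label{eq:ranks}
\operatorname{rank}A=f-\dim(Z_k\cap W_a),\qquad\operatorname{rank}B=f-\beta,\qquad\operatorname{rank}[A\ B]=f.
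\end{equation}
These ranks depend only on $(k,a)$.

The pairs satisfying \eqref{eq:ranks} form a single orbit under the maps
\[
(A,B)\mapsto(T^{-1}AG^{-1},\ T^{-1}BG_k^{-1}),\qquad T,G,G_k\text{ invertible}.
\]
Indeed, the two column spaces have fixed dimensions and together span $\mathbb F^f$, so some $T$ moves them to fixed coordinate subspaces. Two matrices of the same size with the same column space differ by an invertible factor on the right.

\emph{Placement Phase.} View each file as an $f\times L$ matrix. The server draws independent uniform invertible matrices $T_1,\dots,T_N,G,G_1,\dots,G_K$. It also draws an independent uniform pad $\Pi_k\in\mathbb F^{f\times(\rho+m_k)}$ for each user. It applies the code, column by column, to the files $T_bW_b$, with fresh random symbols in each column. User $k$ stores $(G_kz_k,\Pi_k)$.

\emph{Delivery Phase.} The server sends $Gx$ and, for each $k$, the header $\Theta_k+\Pi_k$, where
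\[
\Theta_k=\big[\,T_{d_k}^{-1}AG^{-1}\quad T_{d_k}^{-1}BG_k^{-1}\,\big].
\]
The sizes of the pads and headers do not depend on $L$, so the claimed pair is approached as $L\to\infty$.

\emph{Proof of Correctness.} User $k$ recovers $\Theta_k$. Applying it to $(Gx,G_kz_k)$ gives $W_{d_k}$.

\emph{Proof of Privacy.} Fix $\boldsymbol d$. Given all the secret matrices and pads, $(Gx,G_kz_k)$ is uniform, because it consists of independent linear forms in uniform symbols. It is therefore independent of those matrices and pads. The pad $\Pi_k$ and the other users' headers are uniform and independent of $\Theta_k$. Finally, $\Theta_k$ is uniform on the orbit \eqref{eq:ranks}. Thus the law of everything that user $k$ sees depends on $\boldsymbol d$ only through $d_k$, which is \eqref{eq:private}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:scheme}}\label{sec:scheme}
\emph{Placement Phase.} File $b$ has a subfile $W_{b,\mathcal S}$ of $n^{K-|\mathcal S|}$ symbols for each $\mathcal S\subseteq[K]$ with $|\mathcal S|\ge t$. Its size is therefore $f_t$. User $k$ caches all subfiles with $k\in\mathcal S$, which gives $M_t$. These are the proportions of decentralized caching \cite{MNdec} with caching probability $1/N$, restricted to $|\mathcal S|\ge t$.

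\emph{Delivery Phase.} For each $\mathcal S$ with $|\mathcal S|\ge t+1$, the server sends
\[
X_{\mathcal S}=\sum_{k\in\mathcal S}W_{d_k,\mathcal S\setminus\{k\}}+Q_{\mathcal S},\qquad Q_{\mathcal S}=(W_{b,\mathcal S}-W_{N,\mathcal S})_{b\in[n]}.
\]
Both terms have $n^{K-|\mathcal S|+1}$ symbols, so there are $nf_{t+1}$ symbols in total. Masking each multicast message with a key known to its receivers is an idea from secure delivery \cite{STC}. Here the keys are parts of the files.

\emph{Correctness.} If $k\in\mathcal S$, then $X_{\mathcal S}\equiv W_{d_k,\mathcal S\setminus\{k\}}$ modulo $Z_k$. These are all the subfiles that user $k$ lacks.

\emph{Balance.} Fix a file $a$. Modulo $W_a$, the entries of $Q_{\mathcal S}$ are independent. The subfiles labeled $\mathcal S$ occur only in $X_{\mathcal S}$ and in messages with larger labels. In a nontrivial combination of the sent symbols, choose a largest $\mathcal S$ that is used. The contribution of $Q_{\mathcal S}$ cannot cancel modulo $W_a$. Hence $\rho=nf_{t+1}$ and $\beta=0$.

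Now suppose that a combination lies in $Z_k$. Modulo $Z_k+W_{d_k}$, the messages with $k\in\mathcal S$ vanish. The previous argument applies to the other messages, so their coefficients are zero. The messages with $k\in\mathcal S$ reduce modulo $Z_k$ to distinct uncached subfiles, so their coefficients are zero too. Hence $\iota=0$, and Theorem~\ref{th:rank} applies. \hfill$\blacksquare$

\subsection{The Two Points in Part 2 of Theorem \ref{th:gen}}\label{sec:small}
Note that $N\ge K(K+1)/2\ge2K-1$. With empty caches, sending $K$ distinct files that include all requested ones is a balanced code. This gives $(0,K)$.

\emph{Placement Phase.} For the second point, file $b$ has an uncached part $W_{b,0}$ of $K-1$ symbols, and single symbols $W_{b,1},\dots,W_{b,K}$. User $k$ caches $W_{b,k}$ for all $b$. Thus $M=N/(2K-1)$.

\emph{Delivery Phase.} Suppose that $e$ distinct files are requested. For each of them, call one of its requesters a leader. The server sends:
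\begin{enumerate}
\item $W_{b,0}$ for each requested file $b$;
\item $W_{d_j,k}+W_{d_k,j}$ for each pair $\{j,k\}$ of leaders;
\item $W_{d_j,k}+W_{c,j}$ for each ordered pair $(j,k)$ of distinct users who are not both leaders. Here $c$ is an unrequested file, and for fixed $j$ different users $k$ get different files $c$. This is possible since $N-e\ge K-1$.
\end{enumerate}
These are $e(K-1)+2\binom K2-\binom e2$ symbols. Since $\binom K2-\binom e2\le(K-e)(K-1)$, we can add random symbols to bring the total to $\rho=K(K-1)+\binom K2$. Every user can clearly decode.

\emph{Balance.} Each key $W_{c,j}$ occurs in exactly one message. No subfile occurs in two messages of type 2, and each such message involves two different files. Hence, modulo a requested file $W_a$, all symbols other than $W_{a,0}$ stay independent. This gives $\beta=K-1$.

Modulo $Z_k$, the messages of types 2 and 3 meant for user $k$ become the distinct symbols $W_{d_k,j}$, $j\ne k$. The other messages of type 3 keep their keys. The other messages of type 2 keep a term outside $W_{d_k}$. So all symbols stay independent, and $\iota=0$. Theorem~\ref{th:rank} gives the rate $\rho/(2K-1)=\frac{3K(K-1)}{2(2K-1)}$. \hfill$\blacksquare$

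\subsection{Two Further Points for Three Users}\label{sec:three}
\emph{Placement Phase.} Denote files by letters. File $a$ has a subfile $a_0$ of $u$ symbols, subfiles $a_1,a_2,a_3$ of $v$ symbols each, and subfiles $a_{12},a_{13},a_{23}$ of $w$ symbols each. User $k$ caches the subfiles whose label contains $k$. We use two codes:
\[
\text{Code I: }(u,v,w)=(3,2,0),\qquad\text{Code II: }(u,v,w)=(1,n,1).
\]
We show that both are balanced with $\rho=3u+3v+w$, $\iota=0$ and $\beta=u$. Theorem~\ref{th:rank} then gives
\[
(M,R)=\Big(\frac{N(v+2w)}{u+3v+3w},\ \frac{3u+3v+w}{u+3v+3w}\Big),
\]
which is $(\frac{2N}9,\frac53)$ for Code I and $(\frac{N(N+1)}{3N+1},1)$ for Code II. By symmetry, there are three demand patterns to consider.

\emph{Demand $(a,b,c)$.} The server sends
\[
a_0,\ b_0,\ c_0,\quad a_2+b_1,\ a_3+c_1,\ b_3+c_2,\quad a_{23}+b_{13}+c_{12}.
\]
Modulo $Z_1$ these are independent and contain the missing part of file $a$. Modulo file $a$, only $a_0$ is lost. The other users are symmetric.

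\emph{Demand $(a,a,a)$.} We choose a space $Y_0$ of symbols from other files such that
\[
\dim Y_0=2u+3v+w,\qquad\dim(Y_0\cap Z_k)=2v+w\quad\text{for }k\in[3].
\]
In Code I, $Y_0$ is spanned by $b_k,c_k$, $k\in[3]$, for two other files $b$ and $c$. In Code II, it is spanned by the subfiles labeled $12,13,23$ of all $n$ other files, and by one symbol of each of $b_1,b_2,b_3$ for some $b\neq a$.

Let $U$ be the span of the subfiles of $a$ other than $a_0$, and let $Y=U\oplus Y_0$. Then $U$ and the three spaces $Y\cap Z_k$ all have dimension $3v+3w$. Let $X'$ be a common complement of these four spaces in $Y$. The server sends $a_0$ and $X'$, which is $\rho$ symbols. Since $X'+Z_k\supseteq Y\supseteq U$, every user decodes. The signal meets $Z_k$ trivially, and meets file $a$ exactly in $a_0$.

\emph{Demand $(a,a,b)$.} Let $c$ be a third file. In Code I, split $b_0$ into $b_0'$ with two symbols and $b_0''$ with one symbol. In Code II, use the following notation:
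\begin{itemize}
\item for $k=1,2$, split $a_k$ into $a_k'$ with $n-1$ symbols and $a_k''$ with one symbol, and let $c_k^*$ be the first symbol of $c_k$;
\item $p$ lists the symbols labeled $12$ of the $n-1$ files other than $a$ and $b$;
\item $q$ lists the symbols labeled $13$ of the $n$ files other than $b$, and $\bar q$ is $q$ with the entry $a_{13}$ set to zero.
\end{itemize}
Table~\ref{tab:aab} gives the signals, which have $15$ and $3n+4$ symbols. It also gives their reductions modulo each requested file and each cache.

In each of the last three columns, the entries are independent and contain all that the user lacks. In the two file columns, the rank drops by exactly $u$. For Code I modulo file $b$, the drop comes from $b_0''$ and from the repeated $a_3$. Thus $\iota=0$ and $\beta=u$. \hfill$\blacksquare$

\begin{table}[h]
\centering\small
\caption{Signals for Demand $(a,a,b)$ and Their Reductions (A Dot Means Unchanged)}\label{tab:aab}
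\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Code & Signal & mod $a$ & mod $b$ & mod $Z_1$ & mod $Z_2$ & mod $Z_3$\\ \hline
I & $a_0$ & $0$ & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$\\
 & $b_0'+c_3$ & $\cdot$ & $c_3$ & $\cdot$ & $\cdot$ & $b_0'$\\
 & $b_0''$ & $\cdot$ & $0$ & $\cdot$ & $\cdot$ & $\cdot$\\
 & $a_3+b_1$ & $b_1$ & $a_3$ & $a_3$ & $\cdot$ & $b_1$\\
 & $a_3+b_2$ & $b_2$ & $a_3$ & $\cdot$ & $a_3$ & $b_2$\\
 & $a_1+c_2$ & $c_2$ & $\cdot$ & $c_2$ & $a_1$ & $\cdot$\\
 & $a_2+c_1$ & $c_1$ & $\cdot$ & $a_2$ & $c_1$ & $\cdot$\\
 & one random symbol & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$\\ \hline
II & $a_0$ & $0$ & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$\\
 & $b_0$ & $\cdot$ & $0$ & $\cdot$ & $\cdot$ & $\cdot$\\
 & $a_1'+a_2'+p$ & $p$ & $\cdot$ & $a_2'$ & $a_1'$ & $\cdot$\\
 & $a_1''+c_2^*$ & $c_2^*$ & $\cdot$ & $c_2^*$ & $a_1''$ & $\cdot$\\
 & $a_2''+c_1^*$ & $c_1^*$ & $\cdot$ & $a_2''$ & $c_1^*$ & $\cdot$\\
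 & $a_3+b_1+q$ & $b_1+\bar q$ & $a_3+q$ & $a_3$ & $\cdot$ & $b_1$\\
 & $a_3+b_2$ & $b_2$ & $a_3$ & $\cdot$ & $a_3$ & $b_2$\\
 & $a_{23}+a_{13}+b_{12}$ & $b_{12}$ & $a_{23}+a_{13}$ & $a_{23}$ & $a_{13}$ & $b_{12}$\\ \hline
\end{tabular}
\end{table}

\section{Proof of Converse Bounds}\label{sec:con}
Throughout, $N,K\ge3$ and entropies are divided by $F$. We may assume that joint entropies of files, caches, signals and $P$ do not change when users or files are relabeled. As in \cite{Tian,LLKL}, this is obtained by concatenating one independently randomized copy of the scheme for each relabeling. Concatenation preserves $M$, $R$, correctness, privacy and both classes in Definition~\ref{def:classes}.

\subsection{Preliminary Results}
Privacy is used only through the following lemma, which is a form of \cite[Lemma 4]{GRK} and \cite[Lemma 4]{LLKL}.

\begin{Lem}\label{lem:priv}
There are numbers $y$ and $\varepsilon$ such that, for all $\boldsymbol d$ and $k$,
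\[
H(X_{\boldsymbol d}|W_{d_k})=y,\qquad H(X_{\boldsymbol d}|Z_k,W_{d_k})=\varepsilon.
\]
\end{Lem}
\begin{IEEEproof}
By \eqref{eq:private}, the law of $(X_{\boldsymbol d},Z_k)$ depends on $\boldsymbol d$ only through $d_k$. By \eqref{eq:correct}, the same holds for $(X_{\boldsymbol d},Z_k,W_{d_k})$. Symmetry removes the dependence of the entropies on $(k,d_k)$.
\end{IEEEproof}

Write $H_*$ and $I_*$ for entropy and mutual information conditioned on $(W_1,P)$. For $u\in[3]$ and $s\in[n]$, define
\begin{gather*}
\varphi_u(s)=H(W_{s+1}|Z_{[u]},W_{[s]},P),\qquad g_u=\frac1n\sum_{s=1}^n\varphi_u(s),\\
\delta_u=\varphi_u(1)-g_u,\qquad\kappa=I(Z_1;P|W_1).
\end{gather*}
The chain rule gives $H_*(W|Z_{[u]})=ng_u$ and $H_*(Z_{[u]})=n(1-g_u)$. By symmetry, $\varphi_u(s)$ is nonincreasing in $s$. Hence $\delta_u\ge0$ and
\begin{equation}\label{eq:phi2}
\varphi_u(2)\ge\frac1{n-1}\sum_{s=2}^n\varphi_u(s)=g_u-\frac{\delta_u}{n-1}.
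\end{equation}
The terms $\delta_u$ account for coding across files, and $\kappa$ accounts for keys stored in the cache. The next lemma turns a lower bound on $\varepsilon$ into a bound on $(M,R)$.

\begin{Lem}\label{lem:close}
Suppose that $\theta_1\varepsilon\ge\theta_2g_1-\theta_3-\lambda\kappa-\tau\delta_1$, where $\lambda,\tau\ge0$. If $c=(\theta_1+\theta_2)/N$ satisfies $\lambda\le c\le\theta_1-\tau$, then
\[
\theta_1R\ge(\theta_1+\theta_2)(1-\mu)-\theta_3.
\]
\end{Lem}
\begin{IEEEproof}
Let $h=H(W_1|Z_1)$, so that $h\ge\varphi_1(1)=g_1+\delta_1$. For a demand with $d_1=1$,
\begin{align*}
R&\ge H(X_{\boldsymbol d}|Z_1)=h+\varepsilon,\\
M&\ge I(Z_1;W_1)+I(Z_1;P|W_1)+H_*(Z_1)=N-h-ng_1+\kappa.
\end{align*}
Since $\theta_2-cn=c-\theta_1$, it follows that
\[
\theta_1R+cM\ge cN-\theta_3+(\theta_1-c)(h-g_1)+(c-\lambda)\kappa-\tau\delta_1\ge cN-\theta_3.
\]
\end{IEEEproof}

The next lemma is the usual successive decoding argument, as in \cite{YMA2}.

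\begin{Lem}\label{lem:chain}
We have $\varepsilon\ge g_2+\delta_2$ and
\begin{align}
\varepsilon&\ge g_2+g_3+\delta_2-\frac{\delta_3}{n-1},\label{eq:E}\\
y&\ge g_1+g_2+\delta_1-\frac{\delta_2}{n-1}.\label{eq:Y}
\end{align}
\end{Lem}
\begin{IEEEproof}
Let $X=X_{\boldsymbol d}$, where $(d_1,d_2,d_3)=(1,2,3)$. By correctness,
\begin{align*}
\varepsilon&\ge H_*(X|Z_1,Z_2)=\varphi_2(1)+H_*(X|Z_1,Z_2,W_2)\ge\varphi_2(1)+\varphi_3(2),\\
y&\ge H_*(X|Z_2)=\varphi_1(1)+H_*(X|Z_2,W_2)\ge\varphi_1(1)+\varphi_2(2).
\end{align*}
In each line, the last step conditions on $Z_3$ and decodes $W_3$. Now use $\varphi_3(2)\ge0$ for the first claim, and \eqref{eq:phi2} for the others.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{pr:large}}\label{sec:large}
We use demands in which at most one user deviates from the rest. Demands of this kind also appear in the converse bounds of \cite{YMA2,LLKL}. Let $Y=X_{(1,\dots,1)}$. Let $A_k$ be the list of the $n$ signals for which user $k$ requests a file $b\in[2:N]$ and all other users request file $1$. Then $(A_k,Z_k,W_1)$ determines $W$. By Lemma~\ref{lem:priv}, $H_*(A_k|Z_j)\le n\varepsilon$ for $j\ne k$.

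Put $U_m=(Y,A_1,\dots,A_m)$ and $\Gamma=ng_1-H_*(Y|Z_1)$. For $j>m$,
\begin{equation}\label{eq:Um}
H_*(W|Z_j,U_m)\ge H_*(W|Z_j)-H_*(U_m|Z_j)\ge\Gamma-mn\varepsilon.
\end{equation}
Therefore
\begin{align}
n-H_*(Y)&\overset{(a)}=\sum_{m=0}^{K-3}H_*(A_{m+1}|U_m)+H_*(W|U_{K-2})\nonumber\\
&\overset{(b)}\ge\sum_{m=0}^{K-3}H_*(W|Z_{m+1},U_m)+\sum_{j=K-1}^KH_*(W|Z_j,U_{K-2})-H_*(W|Z_{K-1},Z_K,U_{K-2})\nonumber\\
&\overset{(c)}\ge K\Gamma-\Big(\tbinom K2-1\Big)n\varepsilon-ng_2.\label{eq:sum}
\end{align}
Here $(a)$ is the chain rule, since all signals are functions of $(W,P)$. In $(b)$, we condition each term of the sum on $Z_{m+1}$ and decode $W$. For the last term we use $I_*(Z_{K-1};Z_K|U_{K-2})\ge0$. Step $(c)$ uses \eqref{eq:Um}, the identity $\binom{K-2}2+2(K-2)=\binom K2-1$, and $H_*(W|Z_{K-1},Z_K)=ng_2$.

Next we remove the conditioning on $P$ from the terms in $Y$. Since $I(Y;P|W_1)\le\kappa+I(Y;P|Z_1,W_1)$,
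\[
H_*(Y)-KH_*(Y|Z_1)=y-K\varepsilon-I(Y;P|W_1)+K\,I(Y;P|Z_1,W_1)\ge y-K\varepsilon-\kappa.
\]
Substituting this into \eqref{eq:sum} gives
\[
\Big(\tbinom K2n-n+K\Big)\varepsilon\ge Kng_1-n-\kappa+(y-ng_2).
\]
By Lemma~\ref{lem:chain} and $n\ge2$, we have $y-ng_2\ge g_1-(n-1)(g_2+\delta_2)\ge g_1-(n-1)\varepsilon$. Hence
\[
\Big(\tbinom K2n+K-1\Big)\varepsilon\ge(Kn+1)g_1-n-\kappa.
\]
Apply Lemma~\ref{lem:close} with $\lambda=1$ and $\tau=0$. Its condition holds because $N\le\theta_2\le\theta_1$. The result is \eqref{eq:large}. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pr:l3}}\label{sec:l3}
Users who request the same file can hide this from one another only if their caches are correlated. The next lemma makes this precise.

\begin{Lem}\label{lem:corr}
For $K=3$,
\begin{align}
3\varepsilon&\ge2y-n(2-3g_1+g_3)-2\kappa,\label{eq:C1}\\
2\varepsilon&\ge y+g_3+\delta_3-n(1-2g_1+g_2)-\kappa.\label{eq:C2}
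\end{align}
\end{Lem}
\begin{IEEEproof}
Let $X$ be a signal for which users $1,\dots,m$ request file $1$. By Lemma~\ref{lem:priv}, $I(X;Z_k|W_1)=y-\varepsilon$ for $k\le m$. Thus
\begin{align*}
m(y-\varepsilon)&\overset{(a)}\le I(X;Z_{[m]}|W_1)+\sum_{k=1}^mH(Z_k|W_1)-H(Z_{[m]}|W_1)\\
&\overset{(b)}\le y-H(X|Z_{[m]},W_1)+(m-1)\kappa+n(m-1-mg_1+g_m).
\end{align*}
Step $(a)$ follows from $\sum_kH(Z_k|X,W_1)\ge H(Z_{[m]}|X,W_1)$. Step $(b)$ follows from $H(Z_k|W_1)=\kappa+n(1-g_1)$ and $H(Z_{[m]}|W_1)\ge\kappa+n(1-g_m)$.

Taking $m=3$ gives \eqref{eq:C1}. For $m=2$, take the demand $(1,1,2)$. Then $H(X|Z_{[2]},W_1)\ge H_*(W_2|Z_{[3]})=g_3+\delta_3$, which gives \eqref{eq:C2}.
\end{IEEEproof}

Add \eqref{eq:E}, \eqref{eq:Y}, \eqref{eq:C1} and \eqref{eq:C2} with weights $(n-2)(n+1)$, $3n+2$, $n$ and $n+2$. The terms in $y$, $g_2$ and $g_3$ cancel. On the right, $\delta_1$, $\delta_2$ and $\delta_3$ have coefficients
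\[
3n+2,\qquad(n-2)(n+1)-\frac{3n+2}{n-1},\qquad\frac{2n}{n-1},
\]
which are nonnegative for $n\ge4$. Dropping these terms leaves
\[
(n^2+4n+2)\varepsilon\ge(5n^2+7n+2)g_1-(3n^2+2n)-(3n+2)\kappa.
\]
Here $c=6n+5-\frac1{n+1}$ lies between $3n+2$ and $n^2+4n+2$. Lemma~\ref{lem:close} with $\tau=0$ gives $R\ge\ell_3$. \hfill$\blacksquare$

\section{Conclusions}\label{sec:end}
For linear codes, demand privacy comes down to keeping three ranks constant. This criterion, together with new converse bounds, determines the optimal tradeoff for large caches whenever $N,K\ge3$, and for small caches when the library is large. For three users and $N\ge6$, it determines four of the five segments of a curve that is everywhere within $1/(9N)$ of optimal. The remaining segment is optimal under linear placement for $N\ge23$, and under file-wise placement for $N\ge7$. We do not know whether nonlinear coding across files can improve on it. The middle range of cache sizes for $K\ge4$ also remains open.

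\appendix[Proof of Proposition \ref{pr:l2}]
Let $K=3$, $n\ge6$ and $V=(Z_1,Z_2,Z_3)$. The restriction on the placement is used only in the following lemma.

\begin{Lem}\label{lem:common}
Under linear or file-wise placement, there are variables $U_b$, $b\in[2:N]$, such that $U_b$ is a function of $(W_b,P)$ and also of $(V,W_1,P)$, and
\begin{equation}\label{eq:U}
H_*(W_b|U_b)=\varphi_3(1),\qquad I_*(Z_k;U_b)=1-\varphi_1(1).
\end{equation}
Under file-wise placement, $\delta_1=\delta_2=\delta_3=0$. Under linear placement, $\delta_2\le2\delta_1$ and $\delta_3\le\delta_1+\delta_2$.
\end{Lem}
\begin{IEEEproof}
Under file-wise placement, take $U_b=(Z_{1,b},Z_{2,b},Z_{3,b})$. The files are independent given $P$ and any set of caches, so all claims follow.

Under linear placement, fix $P$ and work with linear forms modulo $W_1$. Take $U_b=V\cap W_b$. This space contains $Z_k\cap W_b$, and averaging over $P$ gives \eqref{eq:U}.

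For a subspace $S$, let $S^\circ=\bigoplus_{b\ge2}(S\cap W_b)$ and $\nu(S)=\dim(S/S^\circ)$. Since $S^\circ+T^\circ\subseteq(S+T)^\circ$, we have $\nu(S+T)\le\nu(S)+\nu(T)$. The average of $\nu(Z_1+\dots+Z_u)$ over $P$, measured in files, is
\[
H_*(Z_{[u]})-nI_*(Z_{[u]};W_2)=n\delta_u.
\]
Subadditivity and symmetry give the two inequalities.
\end{IEEEproof}

\begin{Lem}\label{lem:key}
Under linear or file-wise placement,
\begin{equation}\label{eq:key}
2\varepsilon\ge3g_1-g_2+3g_3-1-\frac{n+3}{n-1}\,\delta_3-\frac6{n-2}\,\delta_1.
\end{equation}
\end{Lem}
\begin{IEEEproof}
Put $U=(U_2,U_3)$, and let $X_b=X_{(2,3,b)}$ for the $n-2$ files $b\in[4:N]$. Users $1$ and $2$ request files $2$ and $3$. So, for $j=1,2$, Lemma~\ref{lem:priv} and \eqref{eq:U} give
\[
H_*(X_b|Z_j,U)\le H_*(W_{j+1}|U_{j+1})+\varepsilon=\varphi_3(1)+\varepsilon.
\]
Since $(X_b,V)$ determines three files other than $W_1$, we have $H_*(X_b|V)\ge\varphi_3(1)+\varphi_3(2)+\varphi_3(3)$. Hence
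\begin{equation}\label{eq:cost}
I_*(X_b;V|Z_j,U)\le\varepsilon':=\varepsilon-\varphi_3(2)-\varphi_3(3),\qquad j=1,2.
\end{equation}

We now resample the signals, using the copy construction of Zhang and Yeung \cite{ZY}. Let $\widetilde X=(\widetilde X_b)_{b\in[4:N]}$ have conditionally independent components given $(V,W_1,P)$, where each $(\widetilde X_b,V,W_1,P)$ has the law of $(X_b,V,W_1,P)$. The variable $U_b$ is a function of $(V,W_1,P)$ and also of $(X_b,Z_3,P)$. It is therefore a function of $(\widetilde X_b,Z_3,P)$. Then
\begin{align}
2(n-2)\varepsilon'&\overset{(a)}\ge I_*(\widetilde X;V|Z_1,U)+I_*(\widetilde X;V|Z_2,U)\nonumber\\
&\overset{(b)}\ge I_*(\widetilde X;V|U)-I_*(Z_1;Z_2|U)\nonumber\\
&\overset{(c)}\ge H_*(U_{[4:N]}|Z_3,U)-I_*(Z_1;Z_2|U)\nonumber\\
&\overset{(d)}\ge(n-2)(1-\varphi_3(1))-\sum_{k=1}^3H_*(Z_k|U)+H_*(Z_1,Z_2|U).\label{eq:copy}
\end{align}
Step $(a)$ follows from \eqref{eq:cost} and conditional independence. Step $(b)$ uses
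\[
I_*(\widetilde X;Z_1|U)+I_*(\widetilde X;Z_2|U)\le I_*(\widetilde X;V|U)+I_*(Z_1;Z_2|U).
\]
Step $(c)$ holds because $I_*(\widetilde X;V|U)\ge I_*(\widetilde X;V|Z_3,U)$, and because, given $(W_1,P)$, the tuple $U_{[4:N]}$ is determined both by $V$ and by $(\widetilde X,Z_3)$. Step $(d)$ holds because the $U_b$ are conditionally independent given $(W_1,P)$, each with entropy $1-\varphi_3(1)$.

The independence of $U_2$ and $U_3$, together with \eqref{eq:U}, gives
\[
H_*(Z_k|U)\le n(1-g_1)-2(1-g_1-\delta_1)=(n-2)(1-g_1)+2\delta_1.
\]
Since $\varphi_2$ and $\varphi_3$ are nonincreasing,
\begin{gather*}
H_*(Z_1,Z_2|U)\ge H_*(Z_1,Z_2|W_2,W_3)=\sum_{s=3}^n(1-\varphi_2(s))\ge(n-2)(1-g_2),\\
\varphi_3(2)+\varphi_3(3)\ge2g_3-\frac{2\delta_3}{n-1}.
\end{gather*}
Substituting these three bounds and $\varphi_3(1)=g_3+\delta_3$ into \eqref{eq:copy} gives \eqref{eq:key}.
\end{IEEEproof}

Add \eqref{eq:key}, \eqref{eq:E}, \eqref{eq:Y} and \eqref{eq:C1} with weights $n+2$, $n-6$, $8$ and $4$. The terms in $y$, $g_2$ and $g_3$ cancel, and we obtain
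\[
(3n+10)\varepsilon\ge(15n+14)g_1-(9n+2)-8\kappa+\Delta,
\]
where
\[
\Delta=\Big(8-\frac{6(n+2)}{n-2}\Big)\delta_1+\Big(n-6-\frac8{n-1}\Big)\delta_2-\frac{n^2+6n}{n-1}\,\delta_3.
\]
In the notation of Lemma~\ref{lem:close}, $c=18+\frac6{n+1}\ge8$ and $\theta_1-c=3n-8-\frac6{n+1}>0$.

Under file-wise placement, $\Delta=0$, and Lemma~\ref{lem:close} applies with $\tau=0$.

Under linear placement, first use $\delta_3\le\delta_1+\delta_2$. The coefficient of $\delta_2$ becomes $-\frac{13n+2}{n-1}$. Then $\delta_2\le2\delta_1$ gives $\Delta\ge-\tau\delta_1$, where
\[
\tau=n+31+\frac{24}{n-2}+\frac{37}{n-1}.
\]
The condition $\tau\le\theta_1-c$ reads $2n-39\ge\frac{24}{n-2}+\frac{37}{n-1}+\frac6{n+1}$, which holds for $n\ge22$.

In both cases, Lemma~\ref{lem:close} gives $(3N+7)R\ge(18N+6)(1-\mu)-(9N-7)$, that is, $R\ge\ell_2$. \hfill$\blacksquare$

\end{document}
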